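\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\adj}{adj}
\newcommand{\module}{\operatorname{mod}}
\numberwithin{equation}{section}

\begin{document}
\title[Algebraic Dependence and Maps of Maximal Rank]
{Algebraic Dependence and Multiplication Maps of Maximal Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaz and Kleiner deduced maximal rank properties of almost split
morphisms and preprojective algebras from a general theorem on linear
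maps defined on a sum of tensor products. We give a short proof of that
theorem, in every characteristic, by restricting one polynomial relation
to a line. The only geometry needed is the definition of dimension as
transcendence degree. For the case that enters the applications, linear
algebra suffices.
\end{abstract}
\maketitle

\section{Introduction}

Consider a polynomial ring $R=\bigoplus R_d$ over a field, with its usual
grading. Hochster and Laksov \cite{HL} proved that for $d\ge2$ and a
general space $V$ of forms of degree $d$, multiplication
$V\otimes R_1\to R_{d+1}$ is injective or surjective. A linear map with
this property is said to have maximal rank.

In \cite{DK} Diaz and Kleiner found an analog for the preprojective
algebra of a quiver, graded as in \cite{K}, and more generally for minimal
almost split morphisms. Their results rest on one theorem
\cite[Theorem 2.1]{DK} about a linear map
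$T:\bigoplus V_i\otimes W_i\to U$ that has maximal rank on every subspace
of the form $\bigoplus V_i\otimes W'_i$. It says that a general element
$b$ of $\prod\End(V_i)$ moves a given product of cones, of dimension at
most $\dim U$, so that it contains no nonzero vector of $\Ker T$.

Their proof, the only one we know of in the literature, follows that of
Hochster and Laksov. It forms the incidence set of the pairs $(b,[x])$
with $T(bx)=0$, divides it into a closed and an open part according to the
ranks of the components of $x$, finds the dimension of the open part from
the dimensions of its fibers, and projects the closure of that part. One
can shorten this by discarding the noninvertible $b$ at the outset, but
the argument then still depends on the theorem on the dimension of fibers.
The same kind of count underlies Kleiman's theorem on general translates
\cite{Kl}, which Speiser \cite{Sp} and Sierra \cite{Si} extended to
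actions that are not transitive. Lemma \ref{L:onto} below, which is
implicit in \cite[Lemmas 2.2, 2.4 and 2.5]{DK}, corresponds to their
hypothesis of transversality to the orbits.

The proof given here does not study the incidence set at all, and uses no
stratification, no theorem on fibers and no projective morphism. When $x$
ranges over a set of dimension less than $\dim U$, the coordinates of $b$
and $T(bx)$ are too numerous to be algebraically independent. We take any
relation among them and read off, from a term of lowest order, a
polynomial that vanishes at the bad values of $b$.

The ingredients have precedents. Restricting a vanishing polynomial to
lines and inspecting an extreme coefficient is the device of Dvir's work
on Kakeya sets, in the form that he credits to Alon and Tao
\cite[Section 1.1]{Dv}. Jelonek \cite{J} uses algebraic dependence as a
means of elimination. The linear version of our argument, Remark
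\ref{R:linear}, is an instance of an observation of Flanders \cite{F}: if
a member of a linear space of matrices over an infinite field has the
largest rank, then all members send its kernel into its image.

Section 2 contains the proof of the theorem and its first consequences.
The remaining sections are not needed for that proof, and show how to
recover the principal applications in \cite{DK}. Almost split morphisms
and preprojective algebras are treated in Section 3. Section 4 gives the
analog of the Hochster--Laksov theorem, followed by two examples on the
sharpness of the general theorem.

As in \cite{DK}, the ground field $k$ is algebraically closed, of any
characteristic. The dimension of a subset of an affine or projective space
is that of its Zariski closure. Our terminology for modules is that of
\cite{ars}.

\section{The General Theorem}

Fix finite dimensional vector spaces $V_1,\dots,V_l,W_1,\dots,W_l,U$ and a
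linear map
\[
T:M=\bigoplus_{i=1}^l(V_i\otimes W_i)\longrightarrow U.
\]
The following terminology comes from \cite{DK}.

\begin{definition}\label{D:omni}
The map $T$ has the right omnipresent maximal rank property if it has
maximal rank on $\bigoplus_i(V_i\otimes W'_i)$ for all subspaces
$W'_i\subset W_i$.
\end{definition}

The algebra $B=\prod_{i=1}^l\End(V_i)$ acts on $M$, the element
$b=(\varphi_1,\dots,\varphi_l)$ acting as
$\bigoplus_i(\varphi_i\otimes1)$. Put $\det b=\prod_i\det\varphi_i$. This
is a nonzero polynomial on $B$, and its zeros are the noninvertible
elements. Let $P$ be the projective space of lines in $M$, write $[x]$ for
the point of $P$ given by a vector $x\ne0$, and set
\[
Y=\{(b,[x])\in B\times P: T(bx)=0\}.
\]
Let $\pi_1$ and $\pi_2$ be the projections of $B\times P$ to $B$ and $P$.
Thus for $X\subset P$ the set $\pi_1(\pi_2^{-1}(X)\cap Y)$ consists of
those $b$ for which $T(bx)=0$ for some $[x]\in X$.

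\begin{theorem}\label{T:main}
Let $T$ have the right omnipresent maximal rank property, and let $X$ be
any subset of $P$ with $\dim X<\dim U$. Then some nonzero polynomial on
$B$ vanishes on $\pi_1(\pi_2^{-1}(X)\cap Y)$. In other words, this set
lies in a proper Zariski closed subset of $B$.
\end{theorem}

In \cite[Theorem 2.1]{DK} the set $X$ is the projectivization of
$C(X_1)\times\dots\times C(X_l)$, where $C(X_i)\subset V_i\otimes W_i$ is
the cone over an irreducible quasiprojective set and
$\sum_i\dim C(X_i)\le\dim U$. Then
$\dim X=\sum_i\dim C(X_i)-1<\dim U$, so Theorem \ref{T:main} includes that
statement.

The hypothesis on $T$ is used only through the next lemma.

\begin{lemma}\label{L:onto}
If $T$ has the right omnipresent maximal rank property and
$0\ne y\in\Ker T$, then $T(By)=U$.
\end{lemma}

\begin{proof}
Take a basis $\{v_{ij}\}_j$ of each $V_i$, write
$y=\sum_{i,j}v_{ij}\otimes w_{ij}$ with $w_{ij}\in W_i$, and let $W'_i$ be
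the span of $\{w_{ij}\}_j$. The vectors $\varphi_i(v_{ij})\in V_i$ can be
prescribed arbitrarily, so $By=\bigoplus_i(V_i\otimes W'_i)$. This
subspace contains $y$, so $T$ is not injective on it and must be
surjective.
\end{proof}

Recall that on an affine algebraic set of dimension less than $r$, any $r$
polynomial functions satisfy a nonzero polynomial relation. For an
irreducible set this is the definition of dimension as transcendence
degree. In general one multiplies together relations for the irreducible
components.

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose coordinates on $M$, and let $S$ be the set of vectors $x$ that have
some coordinate equal to $1$ and satisfy $[x]\in\overline X$. It is a
finite union of copies of the standard affine pieces of $\overline X$.
Hence $\dim(B\times S)<\dim B+\dim U$, and the coordinates of $b$ and
$T(bx)$, as functions on $B\times S$, satisfy a relation. That is, there
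is a nonzero polynomial $G$ on $B\times U$ with
\begin{equation}\label{E:relation}
G(b,T(bx))=0\qquad\text{for all }b\in B,\ x\in S.
\end{equation}
Fix $u\in U$ such that $G(b,u)$ is a nonzero polynomial in $b$. Then
$G(b,tu)$ is a nonzero polynomial in $b$ and a scalar variable $t$. Taking
out the highest power of $t$ that divides it, we write
\begin{equation}\label{E:factor}
G(b,tu)=t^mQ(b,t),
\end{equation}
where $Q$ is a polynomial and $Q(b,0)$ is not identically zero. We claim
that the nonzero polynomial $Q(b,0)\det b$ has the required property.

Every point of $X$ has a representative in $S$, so we must show that
$Q(b_0,0)=0$ whenever $b_0$ is invertible and $T(b_0x)=0$ for some
$x\in S$. Lemma \ref{L:onto} applies to $y=b_0x\ne0$, and $By=Bx$, so
there is $c\in B$ with $T(cx)=u$. Then $T((b_0+tc)x)=tu$, and
(\ref{E:relation}) and (\ref{E:factor}) give
\[
0=G(b_0+tc,\,tu)=t^mQ(b_0+tc,\,t)\qquad\text{for all }t\in k.
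\]
The polynomial $Q(b_0+tc,t)\in k[t]$ vanishes at every $t\ne0$, and
therefore also at $t=0$.
\end{proof}

\begin{corollary}\label{C:subspace}
Let $T$ have the right omnipresent maximal rank property, and let $Z$ be
any subspace of $M$. There is a dense open set $A\subset B$ of invertible
elements such that $T$ has maximal rank on $bZ$ for every $b\in A$.
\end{corollary}

\begin{proof}
Take a subspace $Z'\subset Z$ of dimension $\min(\dim Z,\dim U)$ and let
$X$ be its projectivization. By the theorem, $T$ is injective on $bZ'$ for
all $b$ in a dense open set of invertible elements. For these $b$, either
$Z'=Z$ or $T(bZ')=U$.
\end{proof}

\begin{rmk}\label{R:linear}
The applications use the theorem only through Corollary \ref{C:subspace}.
For that corollary the same line $b+tc$ gives a direct proof by linear
algebra, valid over any infinite field.

Let $r$ be the largest value of $\dim T(bZ)$ for $b\in B$, and let $A$ be
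the set of invertible $b$ that attain it. As the intersection of two
nonempty open subsets of $B$, the set $A$ is open and dense. Suppose that
$b\in A$ and $T$ does not have maximal rank on $bZ$. Then there are
$0\ne x\in Z$ with $T(bx)=0$ and $u\in U$ outside $T(bZ)$. By Lemma
\ref{L:onto}, $u=T(cx)$ for some $c\in B$. Choose $z_1,\dots,z_r\in Z$ so
that the $T(bz_j)$ form a basis of $T(bZ)$. The $r+1$ vectors
\[
u,\quad T((b+tc)z_1),\quad\dots,\quad T((b+tc)z_r)
\]
are linearly independent at $t=0$. One of their maximal minors is thus a
nonzero polynomial in $t$, so they are independent for some $t\ne0$. They
then all lie in $T((b+tc)Z)$, because $T((b+tc)x)=tu$. This contradicts
the choice of $r$.
\end{rmk}

A statement holds for general subspaces $V'_i\subset V_i$ if, for every
choice of their dimensions, it holds on a dense open subset of the
corresponding product of Grassmannians.

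\begin{corollary}\label{C:general}
Let $T$ have the right omnipresent maximal rank property.
\begin{itemize}
\item[$\mathrm{(a)}$] For general subspaces $V'_i\subset V_i$, the map $T$
has maximal rank on $\bigoplus_i(V'_i\otimes W_i)$.
\item[$\mathrm{(b)}$] If $T$ is not injective, then
$\dim U<\sum_i(\dim V_i)^2$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) On a standard chart of the product of Grassmannians the restriction of
$T$ is given by a matrix of polynomials, so maximal rank is an open
condition. The product is irreducible, so it is enough to find one point
where the condition holds. Take any $V'_i$ of the given dimensions and
apply Corollary \ref{C:subspace} to $Z=\bigoplus_i(V'_i\otimes W_i)$. For
$(\varphi_1,\dots,\varphi_l)\in A$, the subspaces $\varphi_i(V'_i)$ give
such a point.

(b) Let $0\ne y\in\Ker T$. The linear map $B\to U$ sending $b$ to $T(by)$
is onto by Lemma \ref{L:onto}, and it kills the identity element. Hence
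$\dim U<\dim B$.
\end{proof}

\section{Almost Split Morphisms and Preprojective Algebras}

For a $k$-algebra $\Lambda$, write $\module\Lambda$ for the category of
its finite dimensional left modules. A morphism $g:E\to C$ in this
category is minimal right almost split if it is not a split epimorphism,
every morphism to $C$ that is not a split epimorphism factors through it,
and every endomorphism $\theta$ of $E$ with $g\theta=g$ is invertible.
Minimal left almost split morphisms are defined dually.

Let $E=\bigoplus_{i=1}^lV_i^{n_i}$ be a decomposition in $\module\Lambda$,
for instance the one with $V_1,\dots,V_l$ indecomposable and pairwise
nonisomorphic. We identify $E$ with $\bigoplus_i(V_i\otimes W_i)$, where
$W_i=k^{n_i}$ and $\Lambda$ acts on the first factors. The statements
below are from \cite[Proposition 3.1]{DK}. Part (a) is a standard fact
about irreducible morphisms \cite[V.5]{ars}, and we include its short
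proof.

\begin{proposition}\label{P:split}
For a minimal right almost split morphism $g:E\to C$ the following hold.
\begin{itemize}
\item[$\mathrm{(a)}$] $g$ has the right omnipresent maximal rank property.
\item[$\mathrm{(b)}$] $g$ has maximal rank on $\bigoplus_iU_i^{n_i}$ for
general $k$-subspaces $U_i\subset V_i$.
\item[$\mathrm{(c)}$] $\dim C<\sum_i(\dim V_i)^2$, provided $g$ is
surjective.
\end{itemize}
For a minimal left almost split morphism $f:L\to E$ the following hold.
\begin{itemize}
\item[$\mathrm{(d)}$] The induced map $L\to\bigoplus_i(V_i/U_i)^{n_i}$ has
maximal rank for general $k$-subspaces $U_i\subset V_i$.
\item[$\mathrm{(e)}$] $\dim L<\sum_i(\dim V_i)^2$, provided $f$ is
injective.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $E'=\bigoplus_i(V_i\otimes W'_i)$. Choosing complements to the
$W'_i$ gives a decomposition $E=E'\oplus E''$ of modules. If $g(E')\ne C$,
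the inclusion $g(E')\to C$ equals $g\sigma$ for some morphism
$\sigma:g(E')\to E$. The endomorphism $\theta$ of $E$ that is $\sigma g$
on $E'$ and the identity on $E''$ satisfies $g\theta=g$, so it is
invertible. Since $\theta$ kills $E'\cap\Ker g$, the map $g$ is injective
on $E'$.

Parts (b) and (c) now follow from Corollary \ref{C:general}. For (c), note
that a surjective $g$ cannot be injective, because it does not split.

For (d) and (e), apply the duality $\D=\Hom_k(\ ,k)$. The morphism
$\D f:\bigoplus_i(\D V_i)^{n_i}\to\D L$ is minimal right almost split in
$\module\Lambda^{\mathrm{op}}$, so (c) gives (e). The transpose of the map
in (d) is the restriction of $\D f$ to $\bigoplus_i(U_i^\perp)^{n_i}$, and
$U_i\mapsto U_i^\perp$ is an isomorphism of Grassmannians, so (b) gives
(d).
\end{proof}

Now let $\Gamma$ be a finite quiver with no oriented cycles. Form
$\bar\Gamma$ by adding a reversed arrow $\gamma^*$ for each arrow $\gamma$
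of $\Gamma$, and grade the path algebra $k\bar\Gamma$ by $\deg\gamma=0$
and $\deg\gamma^*=1$. An arrow $\delta$ starts at $s(\delta)$ and ends at
$e(\delta)$, and paths are composed from right to left. Given nonzero
scalars $\lambda_\gamma$ and $\mu_\gamma$, the associated preprojective
algebra is the quotient of $k\bar\Gamma$ by the two-sided ideal generated
by
\[
\sum_\gamma(\lambda_\gamma\gamma^*\gamma-\mu_\gamma\gamma\gamma^*).
\]
For a vertex $t$ and $d\ge0$, let $V^t_d$ be the span in this quotient of
the paths of degree $d$ that start at $t$, and put $V^t_{-1}=0$. Each
$V^t_d$ belongs to $\module k\Gamma$. We quote the following result of
Kleiner \cite[Theorem 1.1 and Corollary 1.3]{K}, as recalled in
\cite[Theorem 3.2]{DK}.

\begin{theorem}\label{T:Kleiner}
If $V^t_d\ne0$, then the maps
\begin{align*}
g^t_d&:\bigoplus_{s(\delta)=t}V^{e(\delta)}_{d-\deg\delta}
\longrightarrow V^t_d,
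&(v_\delta)&\longmapsto\sum_\delta v_\delta\,\delta,\\
f^t_d&:V^t_d\longrightarrow
\bigoplus_{e(\delta)=t}V^{s(\delta)}_{d+\deg\delta},
&v&\longmapsto(v\delta),
\end{align*}
where $\delta$ runs over arrows of $\bar\Gamma$, are respectively minimal
right and minimal left almost split in $\module k\Gamma$.
\end{theorem}

In the references the components of $g^t_d$ carry nonzero scalar factors,
which we have absorbed into an automorphism of its domain. Proposition
\ref{P:split} therefore applies to multiplication by arrows, both into and
out of $V^t_d$.

\section{Corollaries and Examples}

Fix $t$ and $d$ with $V^t_d\ne0$, and let $t_1,\dots,t_l$ be the distinct
ends of the arrows of $\bar\Gamma$ that start at $t$. Call the arrows from
$t$ to $t_i$ by the names $\delta_{i1},\dots,\delta_{in_i}$. They have a
common degree $d_i$, since $\Gamma$ has no oriented cycles. Let $W_i$ be
the vector space with these arrows as a basis, and put
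$V_i=V^{t_i}_{d-d_i}$. Then $g^t_d$ is the multiplication map
$T:\bigoplus_i(V_i\otimes W_i)\to V^t_d$. Let $I$ be the set of triples
$(i,j,q)$ with $1\le i\le l$, $1\le j\le\dim V_i$ and $1\le q\le n_i$. The
following analog of the Hochster--Laksov theorem contains
\cite[Corollaries 4.2 and 4.3]{DK}.

\begin{corollary}\label{C:basis}
Put $n=\dim V^t_d$ and let $m^1,\dots,m^n\in k^I$ be linearly independent.
For all families $(F_{ij})$ in a dense open subset of
$\prod_iV_i^{\dim V_i}$, the elements
\[
\sum_{(i,j,q)\in I}m^r_{ijq}\,F_{ij}\,\delta_{iq},\qquad r=1,\dots,n,
\]
form a basis of $V^t_d$. In particular, for general $F_{ij}\in V_i$ the
products $F_{ij}\delta_{iq}$ indexed by any $n$ distinct triples form a
basis.
\end{corollary}

\begin{proof}
Choose a basis $\{v_{ij}\}_j$ of each $V_i$. Setting
$F_{ij}=\varphi_i(v_{ij})$ identifies $B$ with $\prod_iV_i^{\dim V_i}$.
The tensors $z_r=\sum m^r_{ijq}\,v_{ij}\otimes\delta_{iq}$ span a space
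$Z$ of dimension $n$, and the elements in question are the $T(bz_r)$. By
Theorem \ref{T:Kleiner} and Proposition \ref{P:split}(a) we may apply
Corollary \ref{C:subspace}. For $b\in A$ the $bz_r$ form a basis of $bZ$,
which $T$ maps isomorphically onto $V^t_d$. For the last assertion, take
the $m^r$ to be standard basis vectors.
\end{proof}

\begin{example}
In Theorem \ref{T:main} the exceptional set can be a hypersurface, and the
bound on $\dim X$ cannot be relaxed. Let $l=1$ and $V_1=W_1=k^2$. View $M$
as the space of $2\times2$ matrices, with $B$ acting by left
multiplication, and let $T:M\to U$ be the quotient by the scalar matrices.
For a proper subspace $W'_1\subset W_1$, all matrices in
$V_1\otimes W'_1$ are singular, so $T$ is injective there. Thus $T$ has
the right omnipresent maximal rank property.

Let $X\subset P=\mathbb P^3$ be the surface defined by a nonconstant form
$h$. If $b$ is invertible, the only point with $T(bx)=0$ is
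$[b^{-1}]=[\adj b]$, where $\adj b$ is the adjugate matrix. If $b$ is
singular, the solutions of $bx=0$ include a line of $P$, and this line
meets $X$. Hence $\pi_1(\pi_2^{-1}(X)\cap Y)$ is exactly the zero set of
$h(\adj b)\det b$. If instead $X=P$, then $\dim X=\dim U=3$ and the
exceptional set is all of $B$.
\end{example}

\begin{example}
Every $T$ that lacks the right omnipresent maximal rank property violates
the conclusion of Theorem \ref{T:main} for some $X$. Indeed, suppose that
$T$ is neither injective nor surjective on
$N=\bigoplus_i(V_i\otimes W'_i)$. Then $N$ has a subspace $Z$ of dimension
$\dim T(N)+1\le\dim U$, and its projectivization $X$ satisfies
$\dim X<\dim U$. For every $b\in B$ the map $x\mapsto T(bx)$ sends $Z$
into the smaller space $T(N)$, so it has a nonzero kernel. Therefore
$\pi_1(\pi_2^{-1}(X)\cap Y)=B$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ars}
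M. Auslander, I. Reiten and S. O. Smal\o,
\emph{Representation Theory of Artin Algebras},
Cambridge Studies in Advanced Mathematics, vol.~36,
Cambridge University Press, 1995.

\bibitem{DK}
S. P. Diaz and M. Kleiner,
\emph{Almost Split Morphisms, Preprojective Algebras and Multiplication
Maps of Maximal Rank}, arXiv:math/0512661.

\bibitem{Dv}
Z. Dvir,
\emph{On the Size of Kakeya Sets in Finite Fields},
J. Amer. Math. Soc. \textbf{22}~(2009), 1093--1097; arXiv:0803.2336.

\bibitem{F}
H. Flanders,
\emph{On Spaces of Linear Transformations with Bounded Rank},
J. London Math. Soc. \textbf{37}~(1962), 10--16.

\bibitem{HL}
M. Hochster and D. Laksov,
\emph{The Linear Syzygies of Generic Forms},
Comm. Algebra \textbf{15}~(1987), 227--239.

\bibitem{J}
Z. Jelonek,
\emph{On the Effective Nullstellensatz},
Invent. Math. \textbf{162}~(2005), 1--17.

\bibitem{Kl}
S. L. Kleiman,
\emph{The Transversality of a General Translate},
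Compositio Math. \textbf{28}~(1974), 287--297.

\bibitem{K}
M. Kleiner,
\emph{The Graded Preprojective Algebra of a Quiver},
Bull. London Math. Soc. \textbf{36}~(2004), 13--22.

\bibitem{Si}
S. J. Sierra,
\emph{A General Homological Kleiman--Bertini Theorem}, arXiv:0705.0055.

\bibitem{Sp}
R. Speiser,
\emph{Transversality Theorems for Families of Maps},
Algebraic Geometry (Sundance, UT, 1986), Lecture Notes in Math.,
vol.~1311, Springer, 1988, 235--252.

\end{thebibliography}
\end{document}
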